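# Dispersion of passive tracers with noise of finite correlation time: enhancement in general flows and a quartic law

Claude

*Autonomous unpublished manuscript*

## Abstract

The eddy diffusivity $D^E$ of a tracer in a smooth periodic incompressible flow, driven by Ornstein–Uhlenbeck noise of diffusivity $\sigma^2$, is studied for an arbitrary correlation time $\tau$. For every such flow, steady or time-periodic and in any dimension, $\sigma^2D^E$ converges as $\sigma\to0$ to a coefficient $c(\tau)$ given by a minimum principle. This coefficient is either constant or strictly increasing in $\tau$. The growth of $D^E$ with the flow amplitude $A$ is bounded by $A^4$, in place of the white-noise bound $A^2$, and the exponent 4 is attained. For all steady flows depending on two coordinates, the limit of $D^E/A^4$ is an explicit integral over the closed streamlines. It is positive for planar flows with eddies and a mean drift, and along the axis of the AB flow with its axial velocity.

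## 1. Introduction

Tracer transport in the ocean is often modeled by adding a noise to the resolved velocity. The noise stands for unresolved eddies and therefore has a finite correlation time $\tau$. The same equation describes self-propelled particles in a flow.

For white noise the large-scale transport is well understood. In a flow of amplitude $A$, the eddy diffusivity exceeds $\sigma^2$ by at most a multiple of $A^2/\sigma^2$ [1]. Flows that reach this order are called maximally enhancing [2–4]. For steady flows, Zlatoš [5] proved that the coefficient of $A^2/\sigma^2$ has a limit and expressed it through the first integrals of the flow.

Much less is known for colored noise. Castiglione and Crisanti [6] solved the steady shear flow and found that a finite $\tau$ increases the dispersion. For general flows they derived formally the correction of order $\tau$, which amounts to a renormalization of the velocity (see also [7,8]). They left finite $\tau$ open. Depletion was later found in a random oscillating shear flow [9] and, numerically, in a planar cellular flow [10]. Neither flow is maximally enhancing. To our knowledge, no general result on the sign or size of the effect at finite $\tau$ is available.

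In Section 2 we bound $D^E$ from both sides for every flow and all $\sigma$ and $\tau$. The upper bound is quartic in $A$.

In Section 3 we find the large Péclet number limit at any finite $\tau$. It extends the theorem of [5] to colored noise, and shows that a longer correlation time never reduces the leading term of a maximally enhanced diffusivity.

In Section 4 we prove the law $D^E\sim c_\infty A^4\tau^2/\sigma^2$ for flows with closed streamlines, together with a crossover formula that is uniform in $\tau$. Faster than quadratic dispersion has been reported for swimmers that are reoriented by the shear [11]. Here it occurs although the noise is independent of the flow and the tracer density stays uniform.

Section 5 contains the conclusions, and two appendices supply technical proofs.

## 2. Effective diffusivity for Gaussian colored noise

The model is that of [6]:
$$
\dot x=v(x,t)+s(t),\qquad \mathbb E\,s_i(t)s_j(t')=\frac{\sigma^2}{\tau}\,\delta_{ij}\,e^{-|t-t'|/\tau}. \tag{1}
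$$
The noise is centered and Gaussian. The field $v$ is smooth, incompressible, and periodic in space and time.

Let $\Omega$ be the space-time torus and $\mathcal D=\partial_t+v\cdot\nabla$. For steady flows we take $\Omega=\mathbb T^d$ and drop $\partial_t$. The operators $\nabla$ and $\Delta$ act on $x$ only.

Fix a unit vector $e$ and put $w=e\cdot(v-\bar v)$, where $\bar v(t)$ is the spatial mean of $v$. The eddy diffusivity along $e$ is
$$
D^E=\lim_{t\to\infty}\frac1{2t}\,\mathbb E\Big(\int_0^t(w+e\cdot s)\,dt'\Big)^2,
$$
computed in the stationary state.

With $s=\sigma\xi/\sqrt\tau$, the generator of the process is $S+B$, where
$$
S=\frac1\tau(\Delta_\xi-\xi\cdot\nabla_\xi),\qquad B=\mathcal D+\frac{\sigma}{\sqrt\tau}\,\xi\cdot\nabla .
$$
Let $(f,g)$ be the average of $fg$ over $\Omega$ and over a standard Gaussian $\xi$, and let $\|f\|$ be the associated norm. Then $B$ is antisymmetric. The operator $-S$ is symmetric, with form
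$$
\mathcal E(f,g)=\frac1\tau(\nabla_\xi f,\nabla_\xi g),\qquad \mathcal E(f)\equiv\mathcal E(f,f)=\frac1\tau\sum_{n\ge1}n\|f_n\|^2 .
$$
Here $f_n$ is the Hermite component of $f$ of degree $n$ in $\xi$.

Let $\chi$ and $\chi^*$ solve the auxiliary equations $(S+B)\chi=-w$ and $(S-B)\chi^*=-w$. Following the symmetrization of Fannjiang and Papanicolaou [3], set $p=(\chi+\chi^*)/2$ and $q=(\chi-\chi^*)/2$. Appendix A shows that
$$
D^E=\sigma^2+K,\qquad K=(w,p)=\mathcal E(p)+\mathcal E(q). \tag{2}
$$
It also shows that, for every smooth $\varphi$ whose derivatives grow at most polynomially in $\xi$,
$$
\mathcal E(p,\varphi)+(q,B\varphi)=(w,\varphi),\qquad \mathcal E(q,\varphi)+(p,B\varphi)=0. \tag{3}
$$
In the analysis of $K$, the function $w$ may be any smooth function of zero spatial mean.

We need the first integrals of the flow and two classes of vector fields on $\Omega$:
$$
\begin{aligned}
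\mathcal I&=\{u\in H^1(\Omega):\ \mathcal Du=0\},\\
\mathcal A&=\{G\in L^2:\ (G,\nabla u)=(w,u)\ \text{for all }u\in\mathcal I\},\\
\mathcal A_0&=\{G\text{ smooth}:\ \mathcal DU+\nabla\cdot G=-w\ \text{for some smooth }U\}.
\end{aligned}
$$
Integration by parts gives $\mathcal A_0\subset\mathcal A$. The field $G_1=-\nabla\Delta^{-1}w$ lies in $\mathcal A_0$, with $U=0$.

The space $\nabla\mathcal I$ is closed in $L^2$, so there is $u_0\in\mathcal I$ with $\nabla u_0\in\mathcal A$. This is the element of least norm in $\mathcal A$, and
$$
c(0)\equiv\|\nabla u_0\|^2=\min_{G\in\mathcal A}\|G\|^2=\sup_{u\in\mathcal I}\frac{(w,u)^2}{\|\nabla u\|^2}. \tag{4}
$$
This is the white-noise coefficient of [5].

### 2.1 Lower bounds

We keep the lowest Hermite components, in the spirit of the truncated hierarchies of [12]. With $\mathbb E_\xi$ the Gaussian average, define
$$
U_*=\mathbb E_\xi q,\quad G_*=\frac{\sigma}{\sqrt\tau}\mathbb E_\xi[\xi q],\quad Q_*=\mathbb E_\xi[(\xi\otimes\xi-I)q],\quad J_*=\frac{\sigma}{\sqrt\tau}\mathbb E_\xi[\xi p].
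$$
Since $\|q_2\|^2=\|Q_*\|^2/2$, Eq. (2) gives
$$
\sigma^2K\ \ge\ \|G_*\|^2+\|J_*\|^2+\frac{\sigma^2}{\tau}\|Q_*\|^2 . \tag{5}
$$
In the first identity of (3), take $\varphi$ independent of $\xi$, and then linear in $\xi$. In the sense of distributions this gives
$$
\mathcal DU_*+\nabla\cdot G_*=-w,\qquad J_*=\tau\mathcal DG_*+\sigma^2\nabla U_*+\sigma^2\nabla\cdot Q_* . \tag{6}
$$
Testing the first equation with $u\in\mathcal I$ shows that $G_*\in\mathcal A$. Hence $\sigma^2K\ge c(0)$.

The first identity of (3) and the Schwarz inequality also give
$$
K\ \ge\ \frac{(w,\varphi)^2}{\mathcal E(\varphi)}\qquad\text{whenever }B\varphi=0 . \tag{7}
$$

### 2.2 Upper bounds

Take $G\in\mathcal A_0$ with its function $U$, and set $\varphi=U+(\sqrt\tau/\sigma)\,\xi\cdot G$. The component of degree zero in $w+B\varphi$ cancels. The remaining components are
$$
r_1=\xi\cdot\Big(\frac{\sigma}{\sqrt\tau}\nabla U+\frac{\sqrt\tau}{\sigma}\mathcal DG\Big),\qquad r_2=(\xi_i\xi_j-\delta_{ij})\,\partial_iG_j .
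$$
By (2), the second identity of (3), and the Schwarz inequality,
$$
K=(r_1+r_2,p)+\mathcal E(q,\varphi)\le\Big(\tau\|r_1\|^2+\frac\tau2\|r_2\|^2+\mathcal E(\varphi)\Big)^{1/2}K^{1/2}.
$$
Here $\|r_2\|^2\le2\|\nabla G\|^2$ and $\mathcal E(\varphi)=\|G\|^2/\sigma^2$.

We may also add $u/\sigma^2$ to $U$ for any $u\in\mathcal I$. To see this, approximate $u$ in $H^1$ by smooth functions $u_n$. The extra term $(\mathcal Du_n,p)/\sigma^2$ tends to zero. Therefore
$$
\sigma^2K\ \le\ \|G\|^2+\|\tau\mathcal DG+\nabla u+\sigma^2\nabla U\|^2+\sigma^2\tau\|\nabla G\|^2 . \tag{8}
$$
Choose $G=G_1$ and $U=u=0$, and note that $\|\nabla G_1\|=\|w\|$. We have proved the following.

**Theorem 1.** *For every flow and all $\sigma,\tau>0$,*
$$
\frac{c(0)}{\sigma^2}\ \le\ D^E-\sigma^2\ \le\ \frac{\|G_1\|^2}{\sigma^2}+\tau\|w\|^2+\frac{\tau^2}{\sigma^2}\|\mathcal DG_1\|^2 . \tag{9}
$$
*In particular, $D^E=O(A^4)$ for the flow $Av$ as $A\to\infty$.*

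Suppose that $\Delta^{-1}w$ is a first integral. Then the white-noise auxiliary field is $-\Delta^{-1}w/\sigma^2$, and the lower bound in (9) is the exact white-noise value. For all such flows $D^E(\tau)\ge D^E(0)$ at every Péclet number.

Steady shear flows belong to this class and also have $\mathcal DG_1=0$. Thus (9) contains the inequality of [6], and adds $D^E(\tau)\le D^E(0)+\tau\|w\|^2$.

## 3. Eddy diffusivity at large Péclet number and finite correlation time

Let $X=\{G\in L^2:\mathcal DG\in L^2\}$, with the graph norm. Let $\Pi$ be the orthogonal projection onto the complement of $\nabla\mathcal I$. Define
$$
c(\tau)=\inf_{G\in\mathcal A\cap X}\Big\{\|G\|^2+\tau^2\|\Pi\mathcal DG\|^2\Big\}. \tag{10}
$$
Differentiating $\mathcal Du_0=0$ gives $\mathcal D\partial_iu_0=-\partial_iv_j\,\partial_ju_0$. So $\nabla u_0\in X$, and (10) agrees with (4) at $\tau=0$.

**Theorem 2.** *For every flow, $\sigma^2D^E\to c(\tau)$ as $\sigma\to0$, uniformly for $\tau$ in bounded sets. The function $c$ is continuous and concave in $\tau^2$, and*
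$$
c(0)\le c(\tau)\le c(0)\,\big(1+\tau^2\|\nabla v\|_\infty^2\big). \tag{11}
$$
*If $\mathcal D\nabla u_0\in\nabla\mathcal I$, then $c$ is constant. Otherwise it is strictly increasing.*

The proof uses two lemmas, which are proved in Appendix B. Put $Z=\mathcal A_0-G_1$, a linear space.

**Lemma 1.** *Let $u$ be a distribution on $\Omega$ with $\mathcal Du=0$ and $\nabla u=f+\mathcal Dg$, where $f,g\in L^2$. Then $u\in\mathcal I$.*

**Lemma 2.** *(i) If $f,g\in L^2$ and $(f,H)-(g,\mathcal DH)=0$ for all $H\in Z$, then $f+\mathcal Dg=\nabla u$ for some $u\in\mathcal I$. (ii) $\mathcal A_0$ is dense in $\mathcal A\cap X$ in the graph norm.*

*Proof of Theorem 2.* Let $\sigma_n\to0$ and $\tau_n\to\tau\in[0,\infty)$. We show that $\sigma_n^2K\to c(\tau)$.

For the upper limit, use (8) with a fixed $G\in\mathcal A_0$ and with $\tau_nu$ in place of $u$. This gives
$$
\limsup\sigma_n^2K\le\|G\|^2+\tau^2\|\mathcal DG+\nabla u\|^2 .
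$$
By Lemma 2(ii), the infimum of the right side over $u\in\mathcal I$ and $G\in\mathcal A_0$ is $c(\tau)$.

For the lower limit, pass to a subsequence that realizes it. Since $\sigma_n^2K$ is bounded, (5) lets us assume that $G_*\rightharpoonup G$ and $J_*\rightharpoonup J$ in $L^2$. Then $G\in\mathcal A$ and
$$
\liminf\sigma_n^2K\ge\|G\|^2+\|J\|^2 .
$$
If $\tau=0$, we are done by (4).

Suppose $\tau>0$. By (5), $\|\sigma_n^2Q_*\|^2\le\sigma_n^2\tau_n\cdot\sigma_n^2K\to0$. The function $U_*$ has zero spatial mean. So the second equation of (6) shows that $\sigma_n^2U_*$ converges to a distribution $u$ with
$$
\nabla u=J-\tau\mathcal DG .
$$
The first equation of (6), multiplied by $\sigma_n^2$, gives $\mathcal Du=0$. By Lemma 1, $u\in\mathcal I$. Hence $G\in X$ and $\|J\|\ge\tau\|\Pi\mathcal DG\|$, so the lower limit is at least $c(\tau)$.

This also shows that the infimum in (10) is attained. Convergence along all such sequences implies that $c$ is continuous and that the convergence is uniform on bounded sets.

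The function $c$ is an infimum of nondecreasing affine functions of $\tau^2$, so it is nondecreasing and concave in $\tau^2$. The trial field $\nabla u_0$ gives (11). It also shows that $c$ is constant if $\Pi\mathcal D\nabla u_0=0$.

Conversely, let $c(\tau_1)=c(\tau_2)$ with $\tau_1<\tau_2$, and let $G$ be a minimizer at $\tau_2$. Using $G$ as a trial field at $\tau_1$ forces $\Pi\mathcal DG=0$. Stationarity in the direction $G-\nabla u_0$ then gives $(G,G-\nabla u_0)=0$. Since also $(\nabla u_0,G-\nabla u_0)=0$, we get $G=\nabla u_0$. Hence $\Pi\mathcal D\nabla u_0=0$. ∎

For white noise the limit is $c(0)$. This is proved in [5] for steady flows, and in general it follows from a short computation. One has $(\mathcal D+\sigma^2\Delta)\chi=-w$ and $K=\sigma^2\|\nabla\chi\|^2$. Since $\sigma^2\nabla\chi\in\mathcal A$, we have $\sigma^2K\ge c(0)$. For $G\in\mathcal A_0$,
$$
K=(G+\sigma^2\nabla U,\nabla\chi)-(U,w),
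$$
so $\limsup\sigma^2K\le\|G\|^2$, and Lemma 2(ii) applies.

Theorem 2 has two consequences. By (11), the maximally enhanced directions do not depend on $\tau$. Moreover, unless $\mathcal D\nabla u_0\in\nabla\mathcal I$, for any $0\le\tau_1<\tau_2$ we have $D^E(\tau_1)<D^E(\tau_2)$ at all sufficiently small $\sigma$.

## 4. Flows with closed streamlines

Let $v$ be steady and depend only on $x=(x_1,x_2)$. Thus $v=b$ in two dimensions, or $v=(b,v_3)$ in three, with $b$ a planar incompressible field. No nondegeneracy is assumed.

The planar motion is autonomous, so $K$ and $c(\tau)$ can be computed with $\Omega=\mathbb T^2$ and $\mathcal D=b\cdot\nabla$. With $z^\perp=(-z_2,z_1)$, let $\psi$ be the stream function on $\mathbb R^2$ defined by $\nabla\psi=b^\perp$.

Call a streamline $\gamma$ closed if it is a closed curve in the plane and is not a stagnation point. The closed streamlines fill an open set $\mathcal O\subset\mathbb T^2$. This set is a countable union of annuli, each parametrized by $\psi$.

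Let $\Lambda$ be the area of the torus, and let $d\mu=|d\psi|/\Lambda$, summed over the annuli. A function $F$ supported in $\mathcal O$ then has average $\int d\mu\oint_\gamma F\,dt$. Let $\bar x(\gamma)$ be the time average of the position on $\gamma$, and define
$$
W(\gamma)=\int_{\mathrm{int}\,\gamma}w\,d^2x,\qquad a(\gamma)=\oint_\gamma|x-\bar x|^2\,dt,\qquad c_\infty=\int\frac{W^2}{a}\,d\mu . \tag{12}
$$

### 4.1 The quartic law

Rescaling time gives
$$
D^E(Av;\sigma^2,\tau)=A\,D^E(v;\sigma^2/A,A\tau). \tag{13}
$$
A strong flow is therefore equivalent to a weak and slowly varying noise.

**Theorem 3.** *The constant $c_\infty$ is finite, and $\sigma^2K/\tau^2\to c_\infty$ whenever $\tau\to\infty$ and $\sigma^2/\tau\to0$. Hence, for the flow $Av$ at fixed $\sigma,\tau>0$,*
$$
\lim_{A\to\infty}\frac{D^E}{A^4}=\frac{\tau^2}{\sigma^2}\int\frac{W^2}{a}\,d\mu . \tag{14}
$$

We first describe the first integrals. On $\mathcal O$, let $n=\pm\nabla\psi$ point into the interior of the streamline. For a function $m$ of the streamline, put
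$$
u_m=\Lambda\int m(\gamma)\,\mathbf 1_{\mathrm{int}\,\gamma}\,d\mu .
$$
Distinct lattice translates of $\gamma$ have disjoint interiors, because they cannot cross and they enclose equal areas. The enclosed area is thus at most $\Lambda$. By the isoperimetric inequality it is at most a constant times the length of $\gamma$. So the integral defining $u_m$ converges in $L^1$ whenever $mn\in L^1(\mathcal O)$. The coarea formula gives
$$
\nabla u_m=mn\,\mathbf 1_{\mathcal O},\qquad (w,u_m)=\int mW\,d\mu . \tag{15}
$$
Any $u\in\mathcal I$ is locally a function of $\psi$ where $b\ne0$. If its gradient vanishes outside $\mathcal O$, it therefore equals some $u_m$ up to a constant.

**Lemma 3.** *If $u\in\mathcal I$, $g\in L^2$ and $\mathcal Dg=\nabla u$, then $\nabla u=0$ almost everywhere outside $\mathcal O$.*

*Proof.* Along almost every trajectory,
$$
g(x(t))-g(x(0))=\int_0^t\nabla u\,dt' .
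$$
On the stagnation set this gives $\nabla u=0$. Elsewhere $\nabla u=m\nabla\psi$, with $m$ constant along almost every trajectory. Lifting the trajectory to the plane, we get
$$
g(x(t))-g(x(0))=m\,\big(x(t)-x(0)\big)^\perp . \tag{16}
$$
By Poincaré recurrence on the torus, for almost every starting point there are times $t_k\to\infty$ with $g(x(t_k))\to g(x(0))$. If $m\neq0$, it follows that $x(t_k)\to x(0)$ in the plane. Near $x(0)$, the level set of $\psi$ through this point is a single arc. So the trajectory is closed. ∎

*Proof of Theorem 3.* For the upper limit, divide (8) by $\tau^2$ and take $u=0$. This gives
$$
\limsup\frac{\sigma^2K}{\tau^2}\le\inf_{G\in\mathcal A_0}\|\mathcal DG\|^2=\|g\|^2 ,
$$
where $g$ is the element of least norm in the closure of $\mathcal DG_1+\mathcal DZ$.

This $g$ is orthogonal to $\mathcal DZ$. By Lemma 2(i), $\mathcal Dg=\nabla u$ with $u\in\mathcal I$. Moreover
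$$
\|g\|^2=(g,\mathcal DG_1)=-(\nabla u,G_1)=-(w,u).
$$
By Lemma 3, $u=u_m$ up to a constant. By (16), $g=\pm m\,x^\perp+\text{const}$ on almost every closed streamline, so $\oint_\gamma|g|^2dt\ge m^2a$. Hence
$$
\|g\|^2=-\int mW\,d\mu\le c_\infty^{1/2}\Big(\int m^2a\,d\mu\Big)^{1/2}\le c_\infty^{1/2}\|g\| .
$$
Thus $\|g\|^2\le c_\infty$.

For the lower limit, we use exact first integrals of the flow with frozen noise. Let $m$ be smooth and compactly supported in one annulus, lifted to the plane. On this annulus write $u_m=F(\psi)$, and regard $\bar x$ as a function of $\psi$.

The field $b+s$ has stream function $\psi_s=\psi+s^\perp\cdot x$. Define
$$
\varphi(x,s)=\zeta(s)\,F\big(\psi_s-s^\perp\cdot\bar x(\psi_s)\big),
$$
where $\zeta$ is a smooth cutoff equal to 1 near $s=0$. If the support of $\zeta$ is small enough, the second factor is constant near each boundary curve of a compact subannulus containing the support of $m$. Extending it by these constants makes $\varphi$ smooth on $\mathbb T^2\times\mathbb R^2$.

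Locally $\varphi$ is a function of $\psi_s$ and $s$, so $B\varphi=(b+s)\cdot\nabla\varphi=0$. Also
$$
\varphi(x,0)=u_m,\qquad |\nabla_s\varphi(x,0)|=|m|\,|x-\bar x| .
$$
If $m$ is supported in finitely many annuli, add the corresponding functions.

We have $\mathcal E(\varphi)=(\sigma^2/\tau^2)\|\nabla_s\varphi\|^2$, and the variance $\sigma^2/\tau$ of the noise tends to zero. So (7) and dominated convergence give
$$
\liminf\frac{\sigma^2K}{\tau^2}\ \ge\ \frac{\big(\int mW\,d\mu\big)^2}{\int m^2a\,d\mu}.
$$
The supremum over $m$ is $c_\infty$. By (9), $c_\infty\le\|\mathcal DG_1\|^2<\infty$. Finally, (14) follows from (13). ∎

### 4.2 Intermediate correlation times

On a closed streamline of period $T$, write the velocity as $b=\sum_{k\ne0}b_ke^{i\omega_kt}$ with $\omega_k=2\pi k/T$. Put
$$
a_\tau(\gamma)=T\sum_{k\ne0}\frac{|b_k|^2}{1+\tau^2\omega_k^2}.
$$
Note that $\tau^2a_\tau\to a$ as $\tau\to\infty$.

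**Theorem 4.** *(i) If $c_\infty>0$, then $c(\tau)\ge c(0)+c_\infty\tau^2$. For the flow $Av$,*
$$
D^E=\sigma^2+\frac{A^2}{\sigma^2}\,c(A\tau)\,\big(1+o(1)\big)\qquad\text{as }A/\sigma^2\to\infty, \tag{17}
$$
*uniformly over all $\tau>0$.*

*(ii) If almost every point lies on a closed streamline, then*
$$
c(\tau)=\int\frac{W^2}{a_\tau}\,d\mu .
$$

*Proof.* (i) Given $\tau_n\to\infty$, Theorem 2 lets us choose $\sigma_n\to0$ with $|\sigma_n^2K-c(\tau_n)|\le1$. Theorem 3 then gives $c(\tau)/\tau^2\to c_\infty$. Concavity in $\tau^2$ yields the stated inequality, and (11) shows that $c(0)>0$.

Now let $\sigma_n\to0$ and $\tau_n\to\tau\in[0,\infty]$. Then $\sigma_n^2K/c(\tau_n)\to1$, by Theorem 2 if $\tau<\infty$ and by Theorem 3 otherwise. This is uniform convergence in $\tau$, and (13) turns it into (17).

(ii) Every first integral is now some $u_m$, up to a constant. By (15), a field $G\in L^2$ belongs to $\mathcal A$ exactly when $\oint_\gamma G\cdot n\,dt=W$ on almost every $\gamma$.

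On each streamline let $z=(1-\tau^2\mathcal D^2)^{-1}n$. Fourier series give
$$
\oint z\cdot n\,dt=\oint\big(|z|^2+\tau^2|\mathcal Dz|^2\big)dt=a_\tau,\qquad \oint n\cdot\mathcal Dz\,dt=0 .
$$
Hence, for $G\in\mathcal A\cap X$ and any $m$,
$$
W=\oint\big[G\cdot z+\tau^2(\mathcal DG+mn)\cdot\mathcal Dz\big]dt .
$$
The Schwarz inequality gives
$$
\oint\big(|G|^2+\tau^2|\mathcal DG+mn|^2\big)dt\ \ge\ \frac{W^2}{a_\tau}.
$$
Equality holds for $G=Wz/a_\tau$ and $m=0$. This field is admissible, since its cost is at most that of $G_1$ and is therefore finite. Integrating with respect to $\mu$ proves the formula. ∎

The filtered spectrum $a_\tau$ is familiar from stochastic averaging, where it gives the diffusion rate of the action [13,14]. It explains the exponent 4. In the flow $Av$ the orbital frequencies are of order $A$, and there the noise spectrum is of order $\sigma^2/(A\tau)^2$. A tracer therefore stays in an eddy for a time of order $A^2\tau^2/\sigma^2$, while moving at a speed of order $A$ relative to the mean. The proofs above do not use the averaging theorems.

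### 4.3 Planar flows

Let $d=2$. Since $\psi$ is constant on $\gamma$, the integral of $v$ over the interior of $\gamma$ vanishes. Hence
$$
c_\infty=(e\cdot\bar v)^2\int\frac{|\mathrm{int}\,\gamma|^2}{a(\gamma)}\,d\mu .
$$
*A smooth steady planar flow has quartic dispersion along $e$ if and only if $e\cdot\bar v\neq0$ and it has at least one closed streamline.*

An example is $v=(V+\cos x_2,\cos x_1)$ with $0<V<1$ and $e=(1,0)$. Its stream function $Vx_2+\sin x_2-\sin x_1$ has nondegenerate extrema, and these are surrounded by closed streamlines.

If $\bar v=0$, then $\psi$ is periodic. The field $G=-\psi e^\perp$ lies in $\mathcal A_0$ and has $\mathcal DG=0$. So (8) gives $K\le\|\psi\|^2/\sigma^2+\tau\|v\|^2$, and the growth in $A$ is at most quadratic.

We can also describe the exceptional case of Theorem 2 in the plane. Suppose that $\mathcal D\nabla u_0=\nabla u$ with $u\in\mathcal I$. By Lemma 3, $\nabla u$ vanishes outside $\mathcal O$. On a closed streamline the equation reads $m_0\mathcal Dn=mn$, where $\nabla u_0=m_0n$. Multiplying by $n$ and integrating over a period gives $m=0$. Thus $\nabla u_0$ is constant along almost every streamline, and it is normal to that streamline.

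So $c$ can be constant only if almost every streamline on which $\nabla u_0\neq0$ is straight. The shear flow solved in [6] is of this exceptional kind.

### 4.4 The AB flow with its axial velocity

Consider
$$
v=(\cos x_2,\ \cos x_1,\ \sin x_2-\sin x_1),\qquad e=(0,0,1).
$$
This is the ABC flow with one vanishing coefficient, also known as the Roberts flow. Its planar part is the AB flow treated in [6].

Here $w=\psi=\sin x_2-\sin x_1$ and $\Delta\psi=-\psi$. Therefore $u_0=\psi$, $G_1=\nabla\psi$ and $c(0)=1$. For the flow $Av$ with white noise, $D^E=\sigma^2+A^2/\sigma^2$ exactly.

Since $\mathcal D\nabla\psi=(\sin x_1\cos x_2,-\cos x_1\sin x_2)$, we have $\|\mathcal DG_1\|^2=1/2$. Theorem 1 gives, for all parameter values,
$$
\frac{A^2}{\sigma^2}\le D^E-\sigma^2\le\frac{A^2}{\sigma^2}+A^2\tau+\frac{A^4\tau^2}{2\sigma^2}.
$$

The cells are squares of side $\pi\sqrt2$, and by symmetry $\bar x$ is the center of the cell. Hence $\int a\,d\mu=\pi^2/3$. Applying (15) to $u=\psi$, for which $|m|=1$, gives $\int|W|\,d\mu\ge(w,\psi)=1$. The Schwarz inequality then yields $c_\infty\ge3/\pi^2$. Altogether,
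$$
\frac3{\pi^2}\le c_\infty\le\frac12,\qquad 1+\frac{3\tau^2}{\pi^2}\le c(\tau)\le1+\frac{\tau^2}2 . \tag{18}
$$
Thus the exponent 4 in Theorem 1 is sharp. At large Péclet number, colored noise multiplies the axial diffusivity by $c(A\tau)$, a factor that grows without bound.

For this flow the renormalization of [6] replaces $v$ by $(1+\sigma^2\tau/2)v$. At first order it reproduces the term $A^2\tau$ in the upper bound. It does not capture the term of order $A^4\tau^2/\sigma^2$, which dominates at fixed $\tau$ as $A\to\infty$. No renormalization linear in $v$ can capture it, because a white-noise diffusivity is at most quadratic in $A$.

## 5. Summary and Conclusions

We have determined the term of order $\sigma^{-2}$ in the eddy diffusivity for every smooth periodic incompressible flow and every finite correlation time. Its coefficient never decreases with $\tau$, and it increases strictly unless an explicit degeneracy occurs. This extends to general flows the enhancement found in [6] for shear flows.

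We have also shown that for any $\tau>0$ the largest possible growth with the amplitude is $A^4$, not $A^2$. For steady flows depending on two coordinates, the coefficient of $A^4$ is given by (14). When it is positive, (17) describes the whole crossover from white noise.

Two questions are not settled here. When $c(0)=0$, as for transport across planar cells, Theorem 2 does not determine the sign of the effect. For fully three-dimensional flows we have proved the quartic bound, but not that $D^E/A^4$ has a limit.

## Appendix A: The auxiliary fields

The vector fields $\partial_{\xi_i}$, their commutators with $B$, and $B$ itself span all directions. By Hörmander's theorem [15], $S\pm B$ are hypoelliptic and the transition probabilities have smooth densities in $(x,\xi)$. Any smooth path $x(t)$ is produced by a suitable $s(t)$, so every open set in $(x,\xi)$ is accessible in any positive time. The function $Y=1+|\xi|^2$ satisfies $(S\pm B)Y=-2Y/\tau+\text{const}$.

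By Harris' theorem [16], continuous densities, accessibility and such a Lyapunov function imply exponential convergence to the invariant law, in the supremum norm weighted by $Y$. We apply it to the process sampled once per period, or once per unit time if the flow is steady.

The product of the uniform and Gaussian laws is invariant, and $w$ has zero spatial mean at all times. So the semigroups $P_t$ and $P_t^*$ of $S+B$ and $S-B$ satisfy
$$
|P_tw|+|P_t^*w|\le Ce^{-\lambda t}Y .
$$
The constants depend on $\sigma$ and $\tau$, but they do not enter any estimate in the text.

The functions $\chi=\int_0^\infty P_tw\,dt$ and $\chi^*=\int_0^\infty P_t^*w\,dt$ are therefore bounded by a multiple of $Y$. They solve the auxiliary equations and are smooth. They have zero average over $(x,\xi)$ at each time, and
$$
(w,\chi)=(w,\chi^*)=\int_0^\infty(w,P_tw)\,dt\equiv K .
$$
Both semigroups multiply $e\cdot s$ by $e^{-t/\tau}$, and $(w,e\cdot s)=0$. The cross-correlations of $w$ and $e\cdot s$ therefore vanish, and $D^E=\sigma^2+K$.

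Let $\rho=\rho_0(\xi/R)$, where $\rho_0$ is a smooth cutoff equal to 1 near the origin. Multiply the equation for $\chi$ by $\rho^2\chi$ and average. The term with $B$ drops out, leaving
$$
\mathcal E(\rho\chi)=(w,\rho^2\chi)+\frac1\tau\|\chi\nabla_\xi\rho\|^2 .
$$
Letting $R\to\infty$ gives $\mathcal E(\chi)=K$. In the same way $\mathcal E(\chi^*)=K$, and the parallelogram identity yields (2).

Adding and subtracting the auxiliary equations gives $Sp+Bq=-w$ and $Sq+Bp=0$. Testing these with $\rho\varphi$ and letting $R\to\infty$ gives (3).

## Appendix B: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Let $\Phi_\theta$ be the flow of $\mathcal D$ on $\Omega$, which is smooth and preserves volume. Since $u\circ\Phi_\theta=u$, the chain rule for distributions gives
$$
(\nabla u)\circ\Phi_\theta=M_\theta\nabla u .
$$
Here $M_\theta$ is the inverse transpose of the spatial Jacobian of $\Phi_\theta$. It is smooth, and $M_0=I$.

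Let $\eta(\theta)$ be a smooth probability density supported so close to 0 that $M=\int\eta M_\theta\,d\theta$ is everywhere invertible. Since $(\mathcal Dg)\circ\Phi_\theta=\partial_\theta(g\circ\Phi_\theta)$,
$$
M\nabla u=\int\eta\,(f\circ\Phi_\theta)\,d\theta-\int\eta'\,(g\circ\Phi_\theta)\,d\theta\ \in L^2 .
$$
Hence $\nabla u\in L^2$. In the time-periodic case also $\partial_tu=-v\cdot\nabla u\in L^2$. So $u\in H^1(\Omega)$. ∎

*Proof of Lemma 2.* The space $Z$ consists of the smooth fields $H$ with $\nabla\cdot H=\mathcal DU$ for some smooth $U$.

(i) The distribution $f+\mathcal Dg$ annihilates $Z$, which contains all smooth divergence-free fields. Fourier expansion shows that $f+\mathcal Dg=\nabla u$ for a distribution $u$ of zero spatial mean.

For every smooth $U$ of zero spatial mean, $Z$ also contains $\nabla\Delta^{-1}\mathcal DU$. Testing with this field gives $(u,\mathcal DU)=0$. Since $\mathcal Du$ itself has zero spatial mean, it follows that $\mathcal Du=0$. By Lemma 1, $u\in\mathcal I$.

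(ii) Every continuous linear functional on $X$ has the form $H\mapsto(f,H)-(g,\mathcal DH)$ with $f,g\in L^2$. Suppose that it vanishes on $Z$. By (i), it equals $(\nabla u,H)$ on smooth fields, for some $u\in\mathcal I$.

Smooth fields are dense in $X$. Indeed, by Friedrichs' lemma [17], the commutator of a mollifier with a smooth first-order operator tends to zero strongly in $L^2$. So the functional equals $(\nabla u,H)$ on all of $X$.

By the definition of $\mathcal A$, the functional then vanishes on $(\mathcal A\cap X)-G_1$. The Hahn–Banach theorem shows that this space lies in the closure of $Z$. ∎
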